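\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[a4paper, total={6.5in, 8.5in}]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=red]{hyperref}

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Acal}{{\mathcal A}}
\newcommand{\Bcal}{{\mathcal B}}
\newcommand{\Ccal}{{\mathcal C}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Xcal}{{\mathcal X}}
\newcommand{\fdot}{{\,\cdot\,}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

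\begin{document}

\title{A L\'evy--Khintchine theorem for probability measure valued jump-diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all linear operators on a Wasserstein space over $\R^d$ that map cylinder functions to continuous functions and satisfy the positive maximum principle. The principle holds if and only if the operator is given by an explicit L\'evy--Khintchine formula at every finitely supported measure. This is the counterpart of Courr\`ege's theorem for probability measure valued processes, and it turns the known existence theorem for their martingale problems into a necessary and sufficient criterion. We use it to identify the possible diffusion coefficients and to classify the probability measure valued polynomial diffusions on $\R^d$. We also prove a rigidity theorem for discontinuous coefficients. It shows that the Dean--Kawasaki equation has only particle solutions, however singular the interaction, provided the interaction term converges absolutely.
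\end{abstract}

\tableofcontents

\section{Introduction}

Which operators generate a jump-diffusion with values in the probability measures on $\R^d$? The question comes up whenever one specifies the random evolution of a distribution directly, be it the type distribution of a population, the conditional law in a mean field model with common noise, or a fluctuating particle density. For processes in $\R^d$ the answer is classical. Solvability of the martingale problem amounts to the positive maximum principle, and by the theorem of \citet{C:65} the principle holds exactly when the operator has L\'evy--Khintchine form at each point.

The first half of this answer was carried over to Wasserstein spaces by \citet{LS:20}. They prove existence from the positive maximum principle and two regularity conditions, and give optimality conditions with which the principle can be verified in examples. The second half has been missing. For polynomial diffusions, \citet{CLS:19} and \citet{CGDS:22} characterize the principle when the domain contains all continuous functions of the space variable, which rules out diffusive motion. For smooth test functions on the line, \citet[Section~6]{CLS:19} give sufficient conditions and a weaker necessary one. We know of no characterization that covers both resampling and common noise, even for polynomial diffusions.

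One obstacle is that the classical pointwise approach says very little at a typical measure. If $\mu$ has full support, then every drift and every nonnegative diffusion coefficient satisfy the positive maximum principle at $\mu$. The restrictions come from measures with smaller support, and that support can be an arbitrary closed set.

We show that finitely supported measures carry all the information, and we compute what the principle says there. At such a measure the generator is a sum of the following mechanisms: the masses and positions of the atoms perform a finite dimensional diffusion with arbitrary correlations, each atom spreads out under a heat flow, mass mutates to new locations, the whole measure jumps, and the process is killed. These mechanisms can be combined freely and there are no others. The only regularity we assume is that the generator maps test functions to continuous functions. The underlying space is $\R^d$; we do not treat the general closed subsets allowed by \citet{LS:20}, and we address uniqueness only in one example.

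Section~\ref{S_setup} describes the setting. The characterization, Theorem~\ref{T_main}, is stated and proved in Section~\ref{S_main}. In Section~\ref{S_noise} we deduce formulas for the diffusion coefficient at measures that need not be atomic. For instance, if the drift is of second order, then any noise that only transports mass is a common noise of McKean--Vlasov type. Section~\ref{S_poly} completes the classification of polynomial diffusions on $\R^d$. On the line it reveals a Fleming--Viot type process with inverse square resampling rate, which is well posed exactly when the mutation rate reaches a threshold.

Section~\ref{S_DK} drops the continuity assumption and treats the noise associated with the Wasserstein metric. Processes driven by this noise have been constructed using singular drifts; see \citet{RS:09} and \citet{KR:19}. On the other hand, \citet{KLR:19,KLR:20} showed that the Dean--Kawasaki equation with smooth interaction is solved only by empirical measures, and \citet{DK:25} showed that without the Laplacian it has no solution for any bounded velocity field. We bound the dimension of the state in terms of the order of the drift, and extend both results to singular interactions such as the Coulomb force.

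We write $\langle\varphi,\mu\rangle=\int\varphi\,d\mu$, and $\mu^n$ for the $n$-fold product of $\mu$. The probability measures on $\R^d$ with the weak topology form the space $M_1(\R^d)$. The relation $\preceq$ is the positive semidefinite order, and $C$ denotes a constant that may change from line to line. We fix a smooth function $\chi\colon\R^d\to[0,1]$ that is supported in the unit ball and equals one near the origin. For $x,p\in\R^d$ and $h\in(0,1]$ we set
\begin{equation}\label{eq_bump}
\varphi^h_{x,p}(y)=\big(p^\top(y-x)\big)^2\,\chi\Big(\frac{y-x}{h}\Big).
\end{equation}
This function is nonnegative, has Hessian $2pp^\top$ at $x$, and is bounded in $C^2$ uniformly in $h$.

\section{Test functions and L\'evy triplets}\label{S_setup}

Let $w\colon\R^d\to[1,\infty)$ be a smooth function that either tends to infinity at infinity or is identically one. Let $\Pcal_w$ be the set of $\mu\in M_1(\R^d)$ with $\langle w,\mu\rangle<\infty$. Convergence in $\Pcal_w$ means weak convergence together with convergence of $\langle w,\fdot\rangle$. This covers $M_1(\R^d)$ and all the usual Wasserstein spaces.

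Let $V$ be the linear span of $1$, $w$ and $C_c^\infty(\R^d)$. Adjoin a point $\Delta$ at infinity to $\R^d$, and for $\varphi\in V$ adopt the convention
\[
\varphi(\Delta)=\lim_{|x|\to\infty}\varphi(x)/w(x).
\]
Let $\Xcal$ be the set of positive measures $\nu$ on $\R^d\cup\{\Delta\}$ with $\langle w,\nu\rangle<\infty$ and $\langle1,\nu\rangle=1$, with the topology generated by the maps $\langle\varphi,\fdot\rangle$, $\varphi\in V$. Thus $\nu(\{\Delta\})$ is mass lost to infinity if $w\equiv1$, and $w$-moment lost to infinity otherwise. Multiplication by $w$ identifies $\Xcal$ with the space of the same name in \citet[Section~3]{LS:20}. It is locally compact and Polish, the sets $\Xcal_c=\{\langle w,\fdot\rangle\le c\}$ are compact, and $\Pcal_w$ is a dense subspace. We write $\Xcal^\dag=\Xcal\cup\{\dag\}$ for its one-point compactification. The point $\dag$ is isolated if $w\equiv1$.

A \emph{cylinder function} is a function on $\Xcal$ of the form
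\begin{equation}\label{eq_cyl}
f(\nu)=\Phi(\langle\varphi_0,\nu\rangle,\ldots,\langle\varphi_k,\nu\rangle),\qquad \Phi\in C^\infty(\R^{k+1}),\quad \varphi_0=w,\quad\varphi_1,\ldots,\varphi_k\in V.
\end{equation}
Its derivatives at $\mu$ are $\partial f(\mu)=\sum_i\Phi_i\varphi_i$ and $\partial^2f(\mu)=\sum_{i,j}\Phi_{ij}\,\varphi_i\otimes\varphi_j$, where $\Phi_i$ and $\Phi_{ij}$ are the partial derivatives of $\Phi$ at $(\langle\varphi_0,\mu\rangle,\ldots,\langle\varphi_k,\mu\rangle)$. Differentiation along line segments shows that $f$ determines them as elements of $V/\R$ and $(V/\R)\otimes(V/\R)$.

Let $\Ccal$ be the algebra of cylinder functions in $C_0(\Xcal)$, extended by $f(\dag)=0$. \citet{LS:20} work with the subalgebra $\Dcal_w$ generated by the functions $\langle\varphi,\fdot\rangle e^{-\langle w,\fdot\rangle}$ with $\varphi\in C_c^\infty(\R^d)$, together with $1_\Xcal$ if $w\equiv1$. It is dense in $C_0(\Xcal)$ by their Lemma~3.6 and Remark~3.5. Our object of study is a linear operator
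\[
L\colon\Dcal\to C(\Pcal_w),\qquad\text{where $\Dcal$ is a linear space with }\Dcal_w\subseteq\Dcal\subseteq\Ccal .
\]

\begin{definition}
We say that $L$ satisfies the \emph{positive maximum principle at} $\mu\in\Pcal_w$ if $Lf(\mu)\le0$ for every $f\in\Dcal$ with $f(\mu)=\sup_{\Pcal_w}f\ge0$. When no point is named, the principle is required at all $\mu\in\Pcal_w$.
\end{definition}

A \emph{possibly killed solution} of the martingale problem for $L$ is a c\`adl\`ag process $X$ in $\Pcal_w\cup\{\dag\}$ such that $f(X_t)-\int_0^tLf(X_s)ds$ is a local martingale for each $f\in\Dcal$, where $Lf(\dag)=0$. We will use the following existence result.

\begin{theorem}[{\citealp[Theorem~3.4 and Remark~3.5]{LS:20}}]\label{T_LS}
Let $\Dcal=\Dcal_w$ and assume the following.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} Each $Lf$ extends to a function in $C_0(\Xcal)$.
\item\label{R2} For each $c\ge1$ there are pairs $(f_m,g_m)$ in the bounded pointwise closure of $\{(f,Lf|_{\Xcal_c})\colon f\in\Dcal_w\}$, with $(f_m,g_m^+)$ uniformly bounded, such that $f_m$ converges pointwise to a function $f_\infty\ge0$ whose zero set in $\Xcal_c$ is $\Xcal_c\cap\Pcal_w$, and $\limsup_m g_m^+\le Cf_\infty$ on $\Xcal_c$.
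\end{enumerate}
If $L$ satisfies the positive maximum principle, then a possibly killed solution can be started from every point of $\Pcal_w$.
\end{theorem}

To describe operators through their coefficients, fix a smooth compactly supported function $\rho\colon\R\to[0,1]$ that equals one near zero. Given $\mu\in\Pcal_w$ and $\varphi\in V$, define $\ell_\varphi\in\Ccal$ by
\[
\ell_\varphi(\nu)=\rho(\langle w,\nu-\mu\rangle)\,\langle\varphi,\nu-\mu\rangle .
\]

\begin{definition}
A \emph{L\'evy triplet} $(b,q,N)$ at $\mu$ consists of a linear form $b$ on $V/\R$, a symmetric positive semidefinite bilinear form $q$ on $V/\R$, and a measure $N$ on $\Xcal^\dag\setminus\{\mu\}$ that is finite outside each neighborhood of $\mu$ and integrates $\ell_\varphi^2$ for all $\varphi\in V$. It \emph{represents} $L$ at $\mu$ if
\begin{equation}\label{eq_triplet}
Lf(\mu)=b(\partial f(\mu))+\frac12q(\partial^2f(\mu))+\int\big(f-f(\mu)-\ell_{\partial f(\mu)}\big)dN,\qquad f\in\Dcal .
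\end{equation}
\end{definition}

This is the L\'evy type form of \citet[Section~4]{LS:20}, with killing rate $N(\{\dag\})$, except that jumps into $\Xcal\setminus\Pcal_w$ are allowed. They have to be, since $Lf=f(\nu_0)-f$ satisfies the positive maximum principle for every fixed $\nu_0\in\Xcal$.

\begin{remark}\label{R_unique}
If $\Dcal=\Ccal$ or $w\equiv1$, then \eqref{eq_triplet} determines $(b,q,N)$, even if $q$ is not assumed positive semidefinite. To see this, let $L$ vanish on the constant functions on $\Xcal^\dag$. For $g,h\in\R+\Dcal_w$ with $h(\mu)=0$ we have $L(gh^4)(\mu)=\int gh^4dN$, which determines $N$. The functions $\ell_\varphi$ and $\ell_\varphi^2$, which lie in $\Dcal$ in both cases, then determine $b$ and $q$.
\end{remark}

\begin{remark}
If $\mu$ has full support, then $\langle\varphi,\mu\rangle<\sup\varphi$ for every nonconstant $\varphi\in V$. Hence $(\langle\varphi_i,\mu\rangle)_{i\le k}$ lies in the relative interior of the convex set $\{(\langle\varphi_i,\nu\rangle)_{i\le k}\colon\nu\in\Pcal_w\}$. The conditions for an interior maximum then show that every L\'evy triplet yields the positive maximum principle at $\mu$.
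\end{remark}

\section{Main result}\label{S_main}

We attach some notation to a finitely supported probability measure
\[
\mu=\sum_{i=1}^nm_i\delta_{x_i},\qquad m_i>0,\quad x_1,\ldots,x_n\in\R^d\text{ distinct}.
\]
Let $V_\mu$ consist of all $\varphi\in V$ with $\varphi(x_i)=0$ and $\nabla\varphi(x_i)=0$ for every $i$. Choose $\theta\in V_\mu$ that equals $|y-x_i|^2$ near $x_i$, is strictly positive away from the atoms, and equals $w-\langle w,\mu\rangle+1$ outside a compact set. Then $\theta(\Delta)=1$, and every $\varphi\in V_\mu$ satisfies $|\varphi|\le C\theta$. Choose $\chi_i\in C_c^\infty(\R^d)$ with disjoint supports such that $\chi_i=1$ near $x_i$, and define
\begin{align*}
\Pi\varphi(y)&=\langle\varphi,\mu\rangle+\sum_i\chi_i(y)\Big(\varphi(x_i)-\langle\varphi,\mu\rangle+\nabla\varphi(x_i)^\top(y-x_i)\Big),\\
r(\nu)&=\langle\theta,\nu\rangle+\sum_i\langle\chi_i,\nu-\mu\rangle^2 .
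\end{align*}
The map $\Pi$ is a projection on $V$ with kernel $V_\mu$, and $\Pi1=1$. The function $r$ vanishes only at $\mu$ and plays the role of a squared distance. For each $\varphi\in V$ we have
\begin{equation}\label{eq_basic}
|\langle\varphi-\Pi\varphi,\nu-\mu\rangle|\le C\langle\theta,\nu\rangle,\qquad
\langle\Pi\varphi,\nu-\mu\rangle^2\le C\,(1\wedge r(\nu)),\qquad\nu\in\Xcal,
\end{equation}
where the second bound uses the Cauchy--Schwarz inequality.

A \emph{noise at} $\mu$ is a centered Gaussian vector $(\eta_i,\xi_i)_{i\le n}$ in $(\R\times\R^d)^n$ with $\sum_i\eta_i=0$. It perturbs the masses and positions of the atoms, and we write
\[
\mu_t=\sum_i(m_i+t\eta_i)\,\delta_{x_i+t\xi_i},\qquad
D\varphi=\sum_i\big(\eta_i\varphi(x_i)+m_i\xi_i^\top\nabla\varphi(x_i)\big).
\]
For each realization, $\mu_t\in\Pcal_w$ when $|t|$ is small. If $f$ is a cylinder function and $\varphi=\partial f(\mu)$, then
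\begin{equation}\label{eq_second}
\frac{d^2}{dt^2}f(\mu_t)\Big|_{t=0}=(D\otimes D)\partial^2f(\mu)+\sum_im_i\xi_i^\top\nabla^2\varphi(x_i)\xi_i+2\sum_i\eta_i\xi_i^\top\nabla\varphi(x_i).
\end{equation}

\begin{theorem}\label{T_main}
For a linear operator $L\colon\Dcal\to C(\Pcal_w)$ the following are equivalent.
\begin{enumerate}
\item\label{M1} $L$ satisfies the positive maximum principle.
\item\label{M2} At every finitely supported $\mu$ there are a L\'evy triplet $(b,q,N)$ representing $L$ and a noise $(\eta,\xi)$ such that
\begin{align}
q(\varphi,\varphi)&=\E[(D\varphi)^2]&&\text{for all }\varphi\in V,\label{eq_T1}\\
b(\varphi)&\ge\int\ell_\varphi\,dN+\frac12\sum_im_i\E[\xi_i^\top\nabla^2\varphi(x_i)\xi_i]&&\text{for all nonnegative }\varphi\in V_\mu.\label{eq_T2}
\end{align}
\item\label{M3} At every finitely supported $\mu$ we have, for all $f\in\Dcal$ and with $\varphi=\partial f(\mu)$,
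\begin{equation}\label{eq_LK}
\begin{aligned}
Lf(\mu)={}&\sum_i\big(c_i\varphi(x_i)+m_i\beta_i^\top\nabla\varphi(x_i)\big)+\frac12\E\Big[\frac{d^2}{dt^2}f(\mu_t)\Big|_{t=0}\Big]\\
&+\frac12\sum_im_i\tr\big(s_i\nabla^2\varphi(x_i)\big)+\int(\varphi-\Pi\varphi)\,d\lambda\\
&+\int_{\Xcal}\big(f(\nu)-f(\mu)-\langle\Pi\varphi,\nu-\mu\rangle\big)N(d\nu)-\kappa f(\mu).
\end{aligned}
\end{equation}
Here $c_i\in\R$ with $\sum_ic_i=0$, $\beta_i\in\R^d$, the curve $\mu_t$ is given by a noise at $\mu$, $s_i\succeq0$, $\kappa\ge0$, $\lambda$ is a measure on $(\R^d\cup\{\Delta\})\setminus\supp\mu$ with $\int\theta\,d\lambda<\infty$, and $N$ is a measure on $\Xcal\setminus\{\mu\}$ with $\int1\wedge r\,dN<\infty$. All of these may depend on $\mu$.
\end{enumerate}
In \ref{M3} one can use the noise from \ref{M2} and the restriction of its jump measure to $\Xcal$, with $\kappa=N(\{\dag\})$. If $\Dcal=\Ccal$, the conditions imply that $L$ is represented by a L\'evy triplet at every $\mu\in\Pcal_w$.
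\end{theorem}

The first line of \eqref{eq_LK} is a diffusion of masses and positions. The second describes spreading and mutation, and the third describes jumps and killing. Form \ref{M2} is the one to use when the coefficients are given. It says that the diffusion coefficient sees only values and gradients at the atoms, and that the drift must dominate the jump compensator and the It\^o correction due to the motion of the atoms.

\begin{corollary}\label{C_exist}
Let $\Dcal=\Dcal_w$ and assume \ref{R1} and \ref{R2}. Then the conditions of Theorem~\ref{T_main} are necessary and sufficient for the existence of a possibly killed solution from every point of $\Pcal_w$. Existence from every finitely supported measure is also equivalent to them.
\end{corollary}

We prepare the proofs with four lemmas. The first passes to a limit along a level set of the test function, a device that \citet[Lemma~3.7]{LS:20} use to go from $\Pcal_w$ to $\Xcal$.

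\begin{lemma}\label{L_reduce}
The finitely supported measures are dense in $\Pcal_w$. If $L$ satisfies the positive maximum principle at each of them, then it does so at every $\mu\in\Pcal_w$.
\end{lemma}

\begin{proof}
By the theorem of \citet{R:57}, the $\mu$-integrals of finitely many integrable functions can be matched exactly by a finitely supported probability measure. Let $f\in\Dcal$ be as in \eqref{eq_cyl}, and let $(\psi_j)$ be a uniformly dense sequence in $C_c(\R^d)$. Choose a finitely supported $\mu^{(j)}$ that matches the $\mu$-integrals of $\varphi_0,\ldots,\varphi_k,\psi_1,\ldots,\psi_j$. Since $\varphi_0=w$, we have $\mu^{(j)}\to\mu$ in $\Pcal_w$. Moreover $f(\mu^{(j)})=f(\mu)$. If $f$ has a nonnegative maximum at $\mu$, it therefore has one at each $\mu^{(j)}$, and $Lf(\mu)=\lim_jLf(\mu^{(j)})\le0$.
\end{proof}

Let $\Acal=\R+\Ccal$, a dense subalgebra of $C(\Xcal^\dag)$. Put
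\[
\Acal_\mu=\{f\in\Acal\colon f(\mu)=0\},\qquad\Acal_\mu^+=\{f\in\Acal_\mu\colon f\ge0\text{ on }\Xcal^\dag\}.
\]
Call a linear functional $\Lambda$ on $\R+\Dcal$ or on $\Acal$ \emph{$\mu$-positive} if $\Lambda1=0$ and $\Lambda$ is nonnegative on the elements of $\Acal_\mu^+$ in its domain. Since $\Pcal_w$ is dense in $\Xcal$, the operator $L$ satisfies the positive maximum principle at $\mu$ if and only if $\Lambda(c+f)=Lf(\mu)$ is $\mu$-positive on $\R+\Dcal$.

\begin{lemma}\label{L_extend}
If $\mu$ is finitely supported, then every $\mu$-positive functional on $\R+\Dcal$ extends to a $\mu$-positive functional on $\Acal$.
\end{lemma}

\begin{proof}
Let $\Bcal=\Acal_\mu\cap(\R+\Dcal_w)$. By the M.~Riesz extension theorem it suffices to show that each $f\in\Acal_\mu$ is bounded above by an element of $\Bcal$.

For $\psi\in C_c^\infty(\R^d)$ define $p_\psi\in\Bcal$ by $p_\psi(\nu)=\langle\psi,\nu\rangle e^{-\langle w,\nu-\mu\rangle}-\langle\psi,\mu\rangle$. Then $\partial p_\psi(\mu)=\psi-\langle\psi,\mu\rangle w$. The space $\{\psi\in\Pi V\colon\langle\psi,\mu\rangle=0\}$ is a finite dimensional subspace of $C_c^\infty(\R^d)$. Let $\sigma\in\Bcal$ be the sum of the $p_\psi^2$ over a basis of it. By \eqref{eq_basic}, each $\varphi\in V$ satisfies $\langle\varphi,\nu-\mu\rangle^2\le C(\sigma(\nu)+\langle\theta,\nu\rangle^2)$ for $\nu$ near $\mu$. Taylor's formula thus gives, for every $g\in\Acal_\mu$,
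\begin{equation}\label{eq_taylor}
|g(\nu)-\langle\partial g(\mu),\nu-\mu\rangle|\le C\big(\sigma(\nu)+\langle\theta,\nu\rangle^2\big)\qquad\text{for $\nu$ near $\mu$.}
\end{equation}

The function $\psi_0=\theta-w+\langle w,\mu\rangle-1$ has compact support and $\langle\psi_0,\mu\rangle=-1$. Hence $\partial p_{\psi_0}(\mu)=\theta$ modulo constants, and \eqref{eq_taylor} yields $\langle\theta,\fdot\rangle\le2p_{\psi_0}+C\sigma$ near $\mu$. Now let $f\in\Acal_\mu$, and normalize $\varphi=\partial f(\mu)$ so that $\langle\varphi,\mu\rangle=0$. The derivative of $f-p_{\Pi\varphi}$ at $\mu$ is $\varphi-\Pi\varphi$. By \eqref{eq_basic} and \eqref{eq_taylor},
\[
f\le p_{\Pi\varphi}+C(\langle\theta,\fdot\rangle+\sigma)\le p_{\Pi\varphi}+C'p_{\psi_0}+C''\sigma
\]
on an open neighborhood $U$ of $\mu$. Since $\Dcal_w$ separates the points of $\Xcal^\dag$, some finite sum of squares of elements of $\Bcal$ is strictly positive on the compact set $\Xcal^\dag\setminus U$. Adding a large multiple of it to the right-hand side gives the required bound on all of $\Xcal^\dag$.
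\end{proof}

The next lemma is proved as in finite dimensions; compare \citet{C:65} and, for polynomial test functions, \citet[Theorem~2.8]{CLS:18}.

\begin{lemma}\label{L_triplet}
Let $\mu\in\Pcal_w$ and let $\Lambda$ be $\mu$-positive on $\Acal$. Then there is a L\'evy triplet such that $\Lambda f$ equals the right-hand side of \eqref{eq_triplet} for all $f\in\Acal$. Moreover, for every $h\in\Acal_\mu^+$ the function $\ell_{\partial h(\mu)}$ is $N$-integrable, and
\begin{equation}\label{eq_local}
b(\partial h(\mu))-\int\ell_{\partial h(\mu)}\,dN+\frac12q(\partial^2h(\mu))\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
For $h\in\Acal_\mu^+$ the functional $g\mapsto\Lambda(gh)$ on $\Acal$ is positive, so it is given by a finite measure $N_h$ on $\Xcal^\dag$. We have $h'N_h=N_{hh'}=hN_{h'}$, and the open sets $\{h>0\}$ cover $\Xcal^\dag\setminus\{\mu\}$. There is thus a Radon measure $N$ on $\Xcal^\dag\setminus\{\mu\}$ such that $N_h=hN$ on that set for all $h$. In particular,
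\begin{equation}\label{eq_hN}
\int h\,dN\le\Lambda h,\qquad h\in\Acal_\mu^+.
\end{equation}
Set $b(\varphi)=\Lambda\ell_\varphi$ and $q(\varphi,\psi)=\Lambda(\ell_\varphi\ell_\psi)-\int\ell_\varphi\ell_\psi\,dN$. By \eqref{eq_hN}, $(b,q,N)$ is a L\'evy triplet.

Let $f\in\Acal$ be given on $\Xcal$ by \eqref{eq_cyl}, and consider the remainder
\[
\tilde f=f-f(\mu)-\ell_{\partial f(\mu)}-\frac12\sum_{i,j}\Phi_{ij}\ell_{\varphi_i}\ell_{\varphi_j}.
\]
Put $\delta(\nu)^2=\sum_i\langle\varphi_i,\nu-\mu\rangle^2$ and $h=1-(1+\delta^2)^{-1}$, with $h(\dag)=1$. Then $h\in\Acal_\mu^+$. Since $\tilde f=O(\delta^3)$ as $\delta\to0$, we can write $\tilde f=uh$ with $u\in C(\Xcal^\dag)$ and $u(\mu)=0$. If $g\in\Acal$ and $|u-g|\le\varepsilon$, then $|\tilde f-gh|\le\varepsilon h$, whence $|\Lambda\tilde f-\int g\,dN_h|\le\varepsilon\Lambda h$. It follows that $\Lambda\tilde f=\int u\,dN_h=\int\tilde f\,dN$, which is the asserted formula for $\Lambda f$. Applying this formula to an arbitrary $h\in\Acal_\mu^+$ and using \eqref{eq_hN} gives the last claim.
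\end{proof}

\begin{lemma}\label{L_necessary}
If $\mu$ is finitely supported, then the triplet in Lemma~\ref{L_triplet} satisfies \eqref{eq_T1} and \eqref{eq_T2} for some noise at $\mu$.
\end{lemma}

\begin{proof}
Let $\varphi\in V_\mu$, scaled so that $|\varphi|\le\theta$. For $M>0$ the function $h=\ell_\theta-M\ell_\varphi^2+M^2\ell_\theta^3$ satisfies $h\ge\ell_\theta(1-M\ell_\theta+M^2\ell_\theta^2)\ge0$. By \eqref{eq_local} we have $Mq(\varphi,\varphi)\le b(\theta)$, and since $M$ is arbitrary, $q(\varphi,\varphi)=0$. Thus $q$ descends to a positive semidefinite form on $V/V_\mu$, that is, to a form in the variables $(\varphi(x_i),m_i\nabla\varphi(x_i))_{i\le n}$. Let $(\eta,\xi)$ be centered Gaussian with this covariance. Then \eqref{eq_T1} holds, and $\sum_i\eta_i=0$ because $q(1,1)=0$.

Next let $\varphi\in V_\mu$ be nonnegative, so that $H_i=\nabla^2\varphi(x_i)\succeq0$. Fix $\varepsilon>0$. Choose smooth functions $\zeta_i\colon\R^d\to[0,1]$, equal to one near $x_i$, with disjoint compact supports so small that
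\[
\varphi(y)+\varepsilon\theta(y)\ge\frac12\sum_i\zeta_i(y)\,|H_i^{1/2}(y-x_i)|^2,\qquad y\in\R^d.
\]
Put $u_i(y)=\zeta_i(y)H_i^{1/2}(y-x_i)$. For every $v\in\R^d$, the $i$-th summand is at least $2v^\top u_i(y)-|v|^2\zeta_i(y)$. We integrate against $\nu$ and take $v=\langle u_i,\nu\rangle/m_i$. This shows that
\[
h(\nu)=\rho(\langle w,\nu-\mu\rangle)\Big(\langle\varphi+\varepsilon\theta,\nu\rangle-\frac12\sum_i|\langle u_i,\nu\rangle|^2\Big(\frac2{m_i}-\frac{\langle\zeta_i,\nu\rangle}{m_i^2}\Big)\Big)
\]
defines an element of $\Acal_\mu^+$. Since $\langle u_i,\mu\rangle=0$ and $\langle\zeta_i,\mu\rangle=m_i$, its derivatives are
\[
\partial h(\mu)=\varphi+\varepsilon\theta,\qquad\partial^2h(\mu)=-\sum_i\frac1{m_i}\sum_{k=1}^du_{ik}\otimes u_{ik},
\]
where the $u_{ik}$ are the components of $u_i$. By \eqref{eq_T1}, $q(\partial^2h(\mu))=-\sum_im_i\E[\xi_i^\top H_i\xi_i]$. Inserting this in \eqref{eq_local} and letting $\varepsilon\to0$ gives \eqref{eq_T2}.
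\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_main}]
\ref{M1}$\Rightarrow$\ref{M2}: Combine Lemmas~\ref{L_extend}, \ref{L_triplet} and~\ref{L_necessary}. If $\Dcal=\Ccal$, no extension is needed and Lemma~\ref{L_triplet} applies at every $\mu\in\Pcal_w$. This proves the last claim of the theorem.

\ref{M2}$\Rightarrow$\ref{M3}: By \eqref{eq_T2}, $\int\ell_\theta\,dN<\infty$. Since $r=\ell_\theta+\sum_i\ell_{\chi_i}^2$ near $\mu$, we get $\int_\Xcal1\wedge r\,dN<\infty$. We can also define a linear functional on $V_\mu$ by
\[
R(\psi)=b(\psi)-\int\ell_\psi\,dN-\frac12\sum_im_i\E[\xi_i^\top\nabla^2\psi(x_i)\xi_i],
\]
and it is positive by \eqref{eq_T2}. Regard $\R+C_c^\infty(\R^d)$ as a dense subspace of the continuous functions on the one-point compactification of $\R^d$. The positive functional $g\mapsto R(g\theta)$ on this space is given by a finite measure $\lambda'$. Let $\lambda$ be $\theta^{-1}\lambda'$, restricted to the complement of $\supp\mu$.

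Suppose that $\psi\in V_\mu$ has vanishing Hessian at every atom. Then $\psi/\theta$ extends continuously to the compactification, with value $0$ at the atoms and value $\psi(\Delta)$ at $\Delta$. Approximating it uniformly, as in the proof of Lemma~\ref{L_triplet}, we obtain $R(\psi)=\int\psi\,d\lambda$. Consequently there are symmetric matrices $s_i$ such that
\begin{equation}\label{eq_R}
R(\psi)=\frac12\sum_im_i\tr\big(s_i\nabla^2\psi(x_i)\big)+\int\psi\,d\lambda\qquad\text{for all }\psi\in V_\mu .
\end{equation}
Take $\psi=\varphi^h_{x_i,p}$ from \eqref{eq_bump} and let $h\to0$. The integral tends to zero by dominated convergence, so $s_i\succeq0$.

Now let $f\in\Dcal$, $\varphi=\partial f(\mu)$ and $\psi=\varphi-\Pi\varphi\in V_\mu$. The functions $\varphi$ and $\psi$ have the same Hessians at the atoms. By \eqref{eq_triplet}, \eqref{eq_second} and \eqref{eq_T1},
\begin{align*}
Lf(\mu)={}&b(\Pi\varphi)-\sum_i\E[\eta_i\xi_i]^\top\nabla\varphi(x_i)+\frac12\E\Big[\frac{d^2}{dt^2}f(\mu_t)\Big|_{t=0}\Big]\\
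&+R(\psi)+\int\big(f-f(\mu)-\ell_{\Pi\varphi}\big)dN .
\end{align*}
The point $\dag$ contributes $-N(\{\dag\})f(\mu)$ to the integral. On $\Xcal$, the difference between $\ell_{\Pi\varphi}(\nu)$ and $\langle\Pi\varphi,\nu-\mu\rangle$ is bounded and vanishes near $\mu$, so it is $N$-integrable. In view of \eqref{eq_R} we have found all terms of \eqref{eq_LK} except the first sum, and what is left over is a linear functional of $\Pi\varphi$ that vanishes on constants. Any such functional has the form of that sum.

\ref{M3}$\Rightarrow$\ref{M1}: By Lemma~\ref{L_reduce} it suffices to consider $f\in\Dcal$ with a nonnegative maximum at a finitely supported $\mu$. Differentiating $f((1-t)\mu+t\delta_y)$ at $t=0$ gives $\varphi(y)\le\langle\varphi,\mu\rangle$ for all $y\in\R^d$, and equality must hold at the atoms. Hence $\nabla\varphi(x_i)=0$, $\nabla^2\varphi(x_i)\preceq0$, and $\Pi\varphi$ is the constant $\langle\varphi,\mu\rangle$. The first sum in \eqref{eq_LK} therefore vanishes, and each of the other five terms is nonpositive.
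\end{proof}

\begin{proof}[Proof of Corollary~\ref{C_exist}]
Sufficiency follows from Theorem~\ref{T_LS}. Conversely, let $X$ be a possibly killed solution started from $\mu$, and let $f\in\Dcal_w$ have a nonnegative maximum at $\mu$. Since $f$ and $Lf$ are bounded, $\E[\int_0^tLf(X_s)ds]=\E[f(X_t)]-f(\mu)\le0$. Dividing by $t$ and letting $t\to0$ gives $Lf(\mu)\le0$. By Lemma~\ref{L_reduce} it is enough to have this at finitely supported $\mu$.
\end{proof}

\section{Identifying the diffusion coefficient}\label{S_noise}

In this section $\Dcal=\Ccal$ or $w\equiv1$, and $L$ is a diffusion operator
\[
Lf(\mu)=b_\mu(\partial f(\mu))+\frac12q_\mu(\partial^2f(\mu))
\]
that satisfies the positive maximum principle. We assume that $b_\mu(\varphi)$ and $q_\mu(\varphi,\varphi)$ are continuous in $\mu\in\Pcal_w$ for each $\varphi\in V$. By Remark~\ref{R_unique}, the triplet $(b_\mu,q_\mu,0)$ satisfies \eqref{eq_T1} and \eqref{eq_T2} at each finitely supported $\mu$. In particular,
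\begin{equation}\label{eq_atom}
m_i\E[(p^\top\xi_i)^2]\le b_\mu(\varphi^h_{x_i,p})
\end{equation}
whenever $h$ is smaller than the distances between the atoms. We first look at an atom of small mass.

\begin{lemma}\label{L_light}
Let $\mu$ be finitely supported and $x\notin\supp\mu$. If $\psi\in C_c^\infty(\R^d)$ vanishes at $x$ and near $\supp\mu$, then $q_{(1-m)\mu+m\delta_x}(\psi,\psi)=o(m)$ as $m\downarrow0$.
\end{lemma}

\begin{proof}
Let $p=\nabla\psi(x)$. By \eqref{eq_T1}, \eqref{eq_atom} and continuity of the drift, we have for all small $h$
\[
\limsup_{m\downarrow0}m^{-1}q_{(1-m)\mu+m\delta_x}(\psi,\psi)\le b_\mu(\varphi^h_{x,p}).
\]
The function $Ch^2\theta-\varphi^h_{x,p}$ is a nonnegative element of $V_\mu$, so the right-hand side is at most $Ch^2b_\mu(\theta)$ by \eqref{eq_T2}. Let $h\to0$.
\end{proof}

Thus no continuous drift, of whatever order, is compatible with the diffusion coefficient $q_\mu(\varphi,\varphi)=\langle|\nabla\varphi|^2,\mu\rangle$ associated with the Wasserstein metric. We return to this coefficient in Section~\ref{S_DK}. The next result identifies the coefficients that can occur when the noise only transports mass and the drift is of second order.

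\begin{theorem}\label{T_transport}
Assume that $q_\mu(\varphi,\varphi)=0$ whenever $\mu$ is finitely supported and $\nabla\varphi=0$ on $\supp\mu$. Assume also that $|b_\mu(\varphi)|\le K(\mu)\|\varphi\|_{C^2}$ for all $\varphi\in C_c^\infty(\R^d)$, where $K$ is locally bounded. Then for every $\mu\in\Pcal_w$ there are vector fields $\tau_1,\tau_2,\ldots$ with $\sum_k\langle|\tau_k|^2,\mu\rangle<\infty$ and
\[
q_\mu(\varphi,\varphi)=\sum_k\langle\tau_k^\top\nabla\varphi,\mu\rangle^2,\qquad\varphi\in C_c^\infty(\R^d).
\]
\end{theorem}

This is the diffusion coefficient of a McKean--Vlasov equation with common noise, as in \citet[Sections~7 and~8]{LS:20}, with countably many Brownian motions.

\begin{proof}
Let $\mu$ be finitely supported. The first assumption gives $\eta=0$. Sum \eqref{eq_atom} over $i$ and over an orthonormal basis of vectors $p$. For small $h$ the test functions at different atoms have disjoint supports, so $\sum_im_i\E[|\xi_i|^2]\le c_dK(\mu)$ with a constant $c_d$ independent of $\mu$. If we regard $\xi$ as a random element of $L^2(\mu;\R^d)$, then $D\varphi$ is its inner product with $\nabla\varphi$. Hence for any $\varphi_1,\ldots,\varphi_l\in C_c^\infty(\R^d)$,
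\[
\sum_{j=1}^lq_\mu(\varphi_j,\varphi_j)\le c_dK(\mu)\,\big\|\big(\langle\nabla\varphi_j^\top\nabla\varphi_k,\mu\rangle\big)_{j,k\le l}\big\|_{\rm op}.
\]
By density and continuity this extends to every $\mu\in\Pcal_w$, with $K(\mu)$ replaced by a bound on $K$ near $\mu$. The case $l=1$ shows that $q_\mu$ defines a bounded positive semidefinite form on the closure of the gradients in $L^2(\mu;\R^d)$. Taking orthonormal gradients shows that this form has finite trace. The spectral theorem now provides the $\tau_k$.
\end{proof}

We now allow exchange of mass as well, and consider coefficients built from smooth interactions of $n$ points. Write $J\varphi=(\varphi,\nabla\varphi)$, a function with values in $\R^{1+d}$.

\begin{theorem}\label{T_smooth}
Let $d\ge2$ and $n\ge2$. Assume that $q_\mu(\varphi,\psi)=\langle Q(\varphi,\psi),\mu^n\rangle$ for compactly supported $\mu$, where $Q$ is a symmetric bilinear map from $C_c^\infty(\R^d)$ to the smooth symmetric functions on $(\R^d)^n$. Then for all such $\mu$ and all $\varphi\in C_c^\infty(\R^d)$,
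\begin{equation}\label{eq_three}
q_\mu(\varphi,\varphi)=\int\gamma_\mu(x)\varphi(x)^2\mu(dx)+\iint J\varphi(x)^\top k_\mu(x,y)J\varphi(y)\,\mu(dx)\mu(dy).
\end{equation}
Here $\gamma_\mu(x)=\langle\gamma(x,\fdot),\mu^{n-1}\rangle\ge0$ and $k_\mu(x,y)=\langle k(x,y,\fdot),\mu^{n-2}\rangle$ for a smooth function $\gamma$ and a smooth matrix valued function $k$ on $(\R^d)^n$.
\end{theorem}

The only spatially white noise in this class is therefore that of branching or resampling. The rest consists of reweighting and transport with a smooth correlation kernel. The theorem fails for $d=1$; see Remark~\ref{R_d1}.

\begin{proof}
Let $\mathbf x=(x_1,\ldots,x_n)$ have distinct entries. If $J\varphi(x_i)=0$ for all $i$, then by \eqref{eq_T1} the homogeneous polynomial $m\mapsto\langle Q(\varphi,\psi),(\sum_im_i\delta_{x_i})^n\rangle$ vanishes on the open simplex, hence identically. Its coefficient of $m_1\cdots m_n$ is $n!\,Q(\varphi,\psi)(\mathbf x)$. There are thus unique matrices $\Gamma_{ij}(\mathbf x)$ with
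\begin{equation}\label{eq_Gamma}
Q(\varphi,\psi)(\mathbf x)=\sum_{i,j}J\varphi(x_i)^\top\Gamma_{ij}(\mathbf x)J\psi(x_j)\qquad\text{for all }\varphi,\psi.
\end{equation}

We claim that the $\Gamma_{ij}$ extend smoothly to $(\R^d)^n$. Let the $x_i$ range over a fixed open ball, and fix a coordinate $l\in\{1,2\}$. For $v=(v_0,v_1)\in\R\times\R^d$ put
\[
P_i(y)=\prod_{j\ne i}(y^l-x_j^l)^2,\qquad\varphi_{i,v}(y)=P_i(y)\big(2P_i(x_i)-P_i(y)\big)\big(v_0+v_1^\top(y-x_i)\big),
\]
and multiply $\varphi_{i,v}$ by a fixed cutoff function that equals one on the ball. Then $J\varphi_{i,v}(x_j)=0$ for $j\ne i$, and $J\varphi_{i,v}(x_i)=P_i(x_i)^2v$. Therefore
\[
P_i(x_i)^2P_j(x_j)^2\,v^\top\Gamma_{ij}(\mathbf x)v'=Q(\varphi_{i,v},\varphi_{j,v'})(\mathbf x).
\]
The right-hand side is smooth in $\mathbf x$, because $\varphi_{i,v}$ is a linear combination of finitely many fixed functions with coefficients that are polynomials in $\mathbf x$.

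Each entry $g$ of $\Gamma_{ij}$ thus satisfies $W_1g=u_1$ and $W_2g=u_2$, where $u_l$ is smooth and $W_l$ is a product of linear forms of the type $x_a^l-x_b^l$. By continuity, $W_2u_1=W_1u_2$ everywhere. On the zero set of any linear factor of $W_1$, the polynomial $W_2$ is nonzero on a dense subset. Hence $u_1$ vanishes on that hyperplane, and its quotient by the linear factor is smooth. Cancelling the factors one at a time shows that $u_1/W_1$ is smooth, which proves the claim.

By continuity \eqref{eq_Gamma} holds for all $\mathbf x$. Integrating against $\mu^n$ gives \eqref{eq_three}, except that the first integrand is $J\varphi(x)^\top G_\mu(x)J\varphi(x)$ for a symmetric matrix $G_\mu(x)$ that comes from the terms with $i=j$. If $\mu$ is finitely supported, $x\notin\supp\mu$, and $\psi$ vanishes near $\supp\mu$, then
\[
q_{(1-m)\mu+m\delta_x}(\psi,\psi)=m\,J\psi(x)^\top G_\mu(x)J\psi(x)+O(m^2).
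\]
So $G_\mu(x)\succeq0$, and by Lemma~\ref{L_light} its lower right $d\times d$ block vanishes. Only its upper left entry $\gamma_\mu(x)\ge0$ can then be nonzero. By continuity the same holds for all $x$ and all compactly supported $\mu$.
\end{proof}

\section{Polynomial diffusions}\label{S_poly}

Let $w\equiv1$ and $\Dcal=\Dcal_w$. The state space is then $M_1(\R^d)$, we have $V=\R+C_c^\infty(\R^d)$, and the test functions are polynomials. The polynomial diffusions of \citet{CLS:19} have generators of the form
\begin{equation}\label{eq_poly}
Lf(\mu)=\langle B(\partial f(\mu)),\mu\rangle+\frac12\langle Q(\partial^2f(\mu)),\mu^2\rangle .
\end{equation}
We let $B$ be any linear map from $V/\R$ to the bounded continuous functions on $\R^d$, and $Q$ any symmetric bilinear map from $V/\R$ to the bounded continuous symmetric functions on $\R^d\times\R^d$. A function $k\colon\R^d\times\R^d\to\R^{d\times d}$ is a \emph{covariance kernel} if $k(y,x)=k(x,y)^\top$ and $\sum_{i,j}p_i^\top k(x_i,x_j)p_j\ge0$ for all finite families $(x_i,p_i)$. It need not be continuous.

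\begin{theorem}\label{T_poly}
The operator \eqref{eq_poly} satisfies the positive maximum principle if and only if
\begin{align*}
B\varphi(x)&=\beta(x)^\top\nabla\varphi(x)+\frac12\tr\big(a(x)\nabla^2\varphi(x)\big)\\
&\quad+\int\big(\varphi(y)-\varphi(x)-\chi(y-x)\nabla\varphi(x)^\top(y-x)\big)\lambda(x,dy),\\
Q(\varphi,\varphi)(x,y)&=\alpha(x,y)\big(\varphi(x)-\varphi(y)\big)^2+\nabla\varphi(x)^\top k(x,y)\nabla\varphi(y),
\end{align*}
where $\beta(x)\in\R^d$, $\lambda(x,\fdot)$ is a measure on $(\R^d\cup\{\Delta\})\setminus\{x\}$ that integrates $1\wedge|y-x|^2$, $\alpha$ is symmetric and nonnegative, $k$ is a covariance kernel, and $a(x)$ is a symmetric matrix with
\[
k(x,x)\preceq a(x)\qquad\text{for all }x\in\R^d.
\]
\end{theorem}

Every polynomial diffusion is thus made of mutation, weighted Fleming--Viot resampling, and transport noise. Unlike in Theorem~\ref{T_main}, the last two cannot be correlated.

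\begin{proof}
Suppose that $B$ and $Q$ have the stated form, and let $\mu$ be finitely supported. Then \eqref{eq_T1} holds with $\eta$ and $\xi$ independent and $\E[\xi_i\xi_j^\top]=k(x_i,x_j)$. For nonnegative $\varphi\in V_\mu$ we have $B\varphi(x_i)\ge\frac12\tr(a(x_i)\nabla^2\varphi(x_i))\ge\frac12\tr(k(x_i,x_i)\nabla^2\varphi(x_i))$, which gives \eqref{eq_T2}. Theorem~\ref{T_main} yields the positive maximum principle.

Conversely, assume the principle. By Remark~\ref{R_unique}, the triplet in Theorem~\ref{T_main} is given by $b_\mu=\langle B(\fdot),\mu\rangle$, $q_\mu=\langle Q(\fdot,\fdot),\mu^2\rangle$ and $N=0$. At $\mu=\delta_x$ we have $\eta_1=0$. Let $k(x,x)$ be the covariance matrix of $\xi_1$. Then \eqref{eq_T1} gives the formula for $Q$ on the diagonal, and \eqref{eq_LK} with $f=\langle\varphi,\fdot\rangle$ gives the formula for $B$ with $a(x)=k(x,x)+s_1$.

Let now $x\ne y$ and $\mu=m\delta_x+(1-m)\delta_y$, so that
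\begin{equation}\label{eq_two}
q_\mu(\varphi,\varphi)=m^2Q(\varphi,\varphi)(x,x)+2m(1-m)Q(\varphi,\varphi)(x,y)+(1-m)^2Q(\varphi,\varphi)(y,y).
\end{equation}
By \eqref{eq_T1}, $Q(\varphi,\varphi)(x,y)$ is a quadratic form in $z=\varphi(x)-\varphi(y)$, $p=\nabla\varphi(x)$ and $p'=\nabla\varphi(y)$, say
\[
\alpha z^2+z(e^\top p+e'^\top p')+p^\top cp+p'^\top c'p'+p^\top k(x,y)p'
\]
with $c$ and $c'$ symmetric. For $d=1$, this dependence on values and first derivatives was observed in \citet[Section~6]{CLS:19}. Take $p'=0$ in \eqref{eq_two}, divide by $m$, and let $m\to0$. Since $q_\mu$ is positive semidefinite,
\begin{equation}\label{eq_psd}
\alpha z^2+ze^\top p+p^\top cp\ge0\qquad\text{for all }z,p.
\end{equation}

Next, the form of $B$ shows that $B\varphi^h_{x,p}(x)\to p^\top a(x)p$ and $B\varphi^h_{x,p}(y)\to0$ as $h\to0$. So \eqref{eq_atom} gives $\E[(p^\top\xi_1)^2]\le p^\top a(x)p$ for the noise at $\mu$. When $z=0$ and $p'=0$, the left-hand side of \eqref{eq_two} is therefore at most $m^2p^\top a(x)p$. Dividing by $m$ and letting $m\to0$ gives $c\preceq0$. Together with \eqref{eq_psd} this forces $c=0$, $e=0$ and $\alpha\ge0$. In the same way $c'=0$ and $e'=0$.

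The symmetry of $\alpha$ and $k$ follows from that of $Q$. Finally, let $\mu$ be uniform on distinct points $x_1,\ldots,x_n$, and choose $\varphi$ with $\varphi(x_i)=0$ and $\nabla\varphi(x_i)=p_i$. Then $0\le n^2q_\mu(\varphi,\varphi)=\sum_{i,j}p_i^\top k(x_i,x_j)p_j$, so $k$ is a covariance kernel.
\end{proof}

Only the sum of the two terms in $Q$ has to be continuous. This leaves room for a process on the line whose atoms move independently while resampling at a rate that blows up when they approach each other.

\begin{proposition}\label{P_inverse}
Let $d=1$ and $a\in\R$, and consider \eqref{eq_poly} with
\[
B\varphi=\frac a2\varphi'',\qquad Q(\varphi,\varphi)(x,y)=\Big(\frac{\varphi(x)-\varphi(y)}{x-y}\Big)^2,
\]
extended continuously to the diagonal. If $a\ge1$, the martingale problem has an $M_1(\R)$-valued solution from every initial measure, and it is unique in law. If $a<1$, there is no solution from any Dirac measure.
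\end{proposition}

\begin{proof}
Theorem~\ref{T_poly} applies with $\alpha(x,y)=(x-y)^{-2}1_{\{x\ne y\}}$ and $k(x,y)=1_{\{x=y\}}$. Hence the positive maximum principle holds if $a\ge1$. If $a<1$, then \eqref{eq_T2} fails at every Dirac measure. By Lemmas~\ref{L_extend}--\ref{L_necessary} and Remark~\ref{R_unique} the principle fails there too, and the proof of Corollary~\ref{C_exist} excludes a solution.

Let $a\ge1$. Condition \ref{R1} holds because $B\varphi\in C_0(\R)$ and $Q(\varphi,\psi)\in C_0(\R^2)$. Condition \ref{R2} holds with $f_m=\langle1-\chi(\fdot/m),\fdot\rangle$, for which $|Lf_m|\le Cm^{-2}$. Since $L1_\Xcal=0$, the solution given by Theorem~\ref{T_LS} is not killed.

For uniqueness, let $X$ be a solution with arbitrary initial law. Write $e_\zeta(x)=e^{\mathrm i\zeta x}$, and set $F_t(\zeta)=\E[\prod_{j=1}^n\langle e_{\zeta_j},X_t\rangle]$ for $\zeta\in\R^n$. We have
\[
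\frac{e_\zeta(x)-e_\zeta(y)}{x-y}=\mathrm i\zeta\int_0^1e_{u\zeta}(x)\,e_{(1-u)\zeta}(y)\,du,\qquad\zeta\in\R.
\]
Approximating $e_\zeta$ by $e_\zeta\chi(\fdot/m)$ and using dominated convergence, we obtain
\[
F_t(\zeta)=F_0(\zeta)-\int_0^t\Big(\frac a2|\zeta|^2F_s(\zeta)+\sum_{j<l}\zeta_j\zeta_l\int_0^1\!\!\int_0^1F_s(\zeta^{jl}_{uv})\,du\,dv\Big)ds .
\]
Here $\zeta^{jl}_{uv}$ is $\zeta$ with the entries $(\zeta_j,\zeta_l)$ replaced by $(u\zeta_j+v\zeta_l,(1-u)\zeta_j+(1-v)\zeta_l)$. This replacement does not increase the $\ell^1$ norm. Gronwall's lemma, applied to the supremum over an $\ell^1$ ball, shows that $F_0$ determines $F_t$. So the initial law determines $\E[X_t^n]$ for every $n$, and hence the law of $X_t$. Uniqueness of the one dimensional distributions for all initial laws implies uniqueness in law \citep[Theorem~4.4.2]{EK:86}.
\end{proof}

\begin{remark}\label{R_d1}
The functions $Q(\varphi,\psi)$ in Proposition~\ref{P_inverse} are smooth. Take $\mu=\frac12(\delta_0+\delta_\varepsilon)$ and $\varphi$ with $J\varphi(0)=(0,0)$ and $J\varphi(\varepsilon)=(1,0)$. Then $q_\mu(\varphi,\varphi)=1/(2\varepsilon^2)$, whereas the right-hand side of \eqref{eq_three} would stay bounded as $\varepsilon\to0$. Thus Theorem~\ref{T_smooth} is false for $d=1$.
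\end{remark}

\section{Dean--Kawasaki equations with singular drift}\label{S_DK}

By Lemma~\ref{L_light}, the diffusion coefficient $\langle|\nabla\varphi|^2,\mu\rangle$ requires a drift that is discontinuous or is defined only on part of the state space. Lemma~\ref{L_reduce} is then unavailable, so we study a single solution with an arbitrary adapted drift. It turns out that a drift of second order confines the solution to measures with finitely many atoms in each ball, and that it must match the It\^o correction of \eqref{eq_T2} exactly at each atom. Below, $B(y,R)$ is the closed ball with center $y$ and radius $R$, and $B_R=B(0,R)$.

\begin{definition}
Let $X$ be a continuous adapted process in $M_1(\R^d)$, and let $(b_t)_{t\ge0}$ be a progressive process with values in the distributions on $\R^d$. We call $X$ a \emph{Dean--Kawasaki process with drift} $b$ if, for every $\varphi\in C_c^\infty(\R^d)$,
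\[
\langle\varphi,X_T\rangle-\int_0^Tb_t(\varphi)dt\quad\text{is a local martingale with quadratic variation}\quad\int_0^T\langle|\nabla\varphi|^2,X_t\rangle dt .
\]
For a real number $s\ge0$, the drift is \emph{of order} $s$ if for every $R$ there is a progressive process $K^R$, almost surely locally integrable in time, such that $|b_t(\varphi)|\le K^R_t\|\varphi\|_{C^s}$ for all smooth $\varphi$ supported in $B_R$.
\end{definition}

If the drift is of order two, the Hahn--Banach and Riesz theorems give, for each $(t,\omega)$ and on each ball, a representation
\begin{equation}\label{eq_order2}
b_t(\varphi)=\int\varphi\,d\beta_0+\int\nabla\varphi^\top d\beta_1+\frac12\int\tr(\nabla^2\varphi\,d\beta_2)
\end{equation}
with finite measures $\beta_0,\beta_1,\beta_2$, the last taking values in the symmetric matrices. Put $A_t(x)=\beta_2(\{x\})$ for $x$ inside the ball. By dominated convergence,
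\begin{equation}\label{eq_A}
\lim_{h\to0}h^2\,b_t\Big(\psi\Big(\frac{\fdot-x}{h}\Big)\Big)=\frac12\tr\big(A_t(x)\nabla^2\psi(0)\big),\qquad\psi\in C_c^\infty(\R^d).
\end{equation}
So $A_t(x)$ does not depend on the representation. Moreover $\sum_{x\in B_R}|A_t(x)|<\infty$ for all $R$.

\begin{theorem}\label{T_DK}
Let $X$ be a Dean--Kawasaki process with drift of order $s$. Then $s\ge2$, and the following hold for almost every $(t,\omega)$.
\begin{enumerate}
\item\label{DK1} $X_t$ is concentrated on a set of $\sigma$-finite $(s-2)$-dimensional Hausdorff measure. In particular, it is singular with respect to Lebesgue measure if $s<d+2$.
\item\label{DK2} If $s=2$, then $X_t$ is purely atomic with finitely many atoms in each ball, and $A_t(x)$ is the identity matrix at every atom $x$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C_DK}
Let $\alpha\in\R$, let $v_t(x)$ be a progressive random vector field, and let $H\colon\R^d\setminus\{0\}\to\R^d$ be measurable. Suppose that $X$ is a Dean--Kawasaki process with drift
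\[
b_t(\varphi)=\Big\langle\frac\alpha2\tr\nabla^2\varphi+v_t^\top\nabla\varphi,X_t\Big\rangle+\frac12\iint_{x\ne y}\big(\nabla\varphi(x)-\nabla\varphi(y)\big)^\top H(x-y)\,X_t(dx)X_t(dy),
\]
where $\langle|v_t|,X_t\rangle+\iint_{x\ne y}(1\wedge|x-y|)\,|H(x-y)|\,X_t(dx)X_t(dy)$ is almost surely locally integrable in time. Then $\alpha$ is a positive integer. Almost surely, $X_t$ is the empirical measure of $\alpha$ points for every $t\ge0$.
\end{corollary}

For smooth interactions this is the dichotomy of \citet{KLR:19,KLR:20}, whose proofs use duality and a change of measure. For $\alpha=0$ and bounded velocities it is the theorem of \citet{DK:25}. The proof below uses only It\^o's formula, which is why no regularity of the drift is needed.

\begin{proof}[Proof of Theorem~\ref{T_DK}]
Fix $R>0$, a smooth function $g$ supported in $B_{R+1}$, and a nonzero smooth function $\psi\colon\R^d\to[0,1]$ supported in $B_1$. Let
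\[
S_n=n\wedge\inf\Big\{T\colon\int_0^TK^{R+2}_tdt\ge n\Big\},
\]
so that $S_n\uparrow\infty$. For $h\in(0,1]$ put $u_t(x)=\langle\psi((\fdot-x)/h),X_t\rangle\in[0,1]$. Given $F\in C^2([0,1])$ with $F(0)=0$ and $|F'|\le2$, define
\begin{align*}
\phi_t(y)&=h^{2-d}\int g(x)F'(u_t(x))\,\psi\Big(\frac{y-x}h\Big)dx,\\
I_t&=\frac12\iint g(y-hz)F''(u_t(y-hz))\,|\nabla\psi(z)|^2dz\,X_t(dy).
\end{align*}
Let $S\le S_n$ be a stopping time. We apply It\^o's formula to $F(u_t(x))$ for fixed $x$. The local martingale term has bounded quadratic variation up to time $S$, so we may take expectations. Integrating the result against $h^{2-d}g(x)dx$ gives
\[
h^{2-d}\int g(x)\,\E\big[F(u_S(x))-F(u_0(x))\big]dx=\E\Big[\int_0^S\big(b_t(\phi_t)+I_t\big)dt\Big].
\]
We have $|F(u)|\le2u$ and $\int u_t(x)dx=h^d\int\psi$. Moreover, the derivatives of $\phi_t$ of order $j$ are bounded by $Ch^{2-j}$. Therefore
\begin{equation}\label{eq_ito}
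\Big|\E\Big[\int_0^S\big(b_t(\phi_t)+I_t\big)dt\Big]\Big|\le Ch^2,\qquad|b_t(\phi_t)|\le CK^{R+2}_th^{2-s},
\end{equation}
where $C$ does not depend on $h$ or $F$.

\ref{DK1}: Take $g\ge0$ with $g=1$ on $B_{R+1/2}$, and let $h\le1/2$. For $\varepsilon>0$ take $F(u)=u+\varepsilon(e^{-u/\varepsilon}-1)$. Then $F''\ge0$, and $F''\ge1/(e\varepsilon)$ on $[0,\varepsilon]$. Since $u_t(y-hz)\le X_t(B(y,2h))$ for $|z|\le1$, the bounds \eqref{eq_ito} yield
\begin{equation}\label{eq_density}
\E\Big[\int_0^{S_n}X_t\big(\{y\in B_R\colon X_t(B(y,2h))\le\varepsilon\}\big)dt\Big]\le C\varepsilon h^{2-s},
\end{equation}
with $C$ independent of $\varepsilon$ and $h$. If $s<2$, take $\varepsilon=1$ and let $h\to0$. As $n$ and $R$ are arbitrary, we get $X_t(\R^d)=0$ almost everywhere, a contradiction. Thus $s\ge2$.

Now take $\varepsilon=\delta h^{s-2}$, apply Fatou's lemma in \eqref{eq_density} along a sequence $h\to0$, and then let $\delta\to0$. This shows that for almost every $(t,\omega)$,
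\[
\limsup_{h\to0}h^{2-s}X_t(B(y,h))>0\qquad\text{for $X_t$-almost every $y$.}
\]
The set on which this upper density exceeds $1/j$ has finite $(s-2)$-dimensional Hausdorff measure; see \citet[Theorem~6.9]{M:95}. Taking the union over $j$ proves \ref{DK1}.

\ref{DK2}: Take $F(u)=u^2$, and put $M=\int\nabla\psi\nabla\psi^\top dz=-\int\psi\nabla^2\psi\,dz$. As $h\to0$ we have $I_t\to\langle g,X_t\rangle\tr M$, while $\phi_t$ and $\nabla\phi_t$ tend to zero uniformly. For all $y$ and $z$, dominated convergence gives $u_t(y-hz)\to X_t(\{y\})\psi(z)$. Hence
\[
\nabla^2\phi_t(y)=2\int g(y-hz)\,u_t(y-hz)\,\nabla^2\psi(z)\,dz\to-2g(y)X_t(\{y\})M
\]
boundedly and for every $y$. By \eqref{eq_order2},
\[
b_t(\phi_t)+I_t\to Z_t:=\int g(y)\tr\big(M(\mathrm{Id}-A_t(y))\big)X_t(dy)
\]
for every $(t,\omega)$, and the convergence is dominated by $C(1+K_t^{R+2})$. So $Z$ is progressive, and \eqref{eq_ito} gives $\E[\int_0^SZ_tdt]=0$ for all stopping times $S\le S_n$. Thus $\int_0^{\fdot\wedge S_n}Z_tdt$ is a continuous martingale of finite variation, and $Z=0$ almost everywhere.

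By composing a radial function with linear maps, we find finitely many $\psi$ whose matrices $M$ span the symmetric matrices. Using these and a countable dense family of functions $g$, we conclude that for almost every $(t,\omega)$,
\[
A_t(y)=\mathrm{Id}\qquad\text{for $X_t$-almost every $y$.}
\]
Since $A_t$ is summable over each ball, only finitely many points of the ball have this property.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C_DK}]
The integrability assumption shows that the drift is of order two. For $\varphi=h^2\psi((\fdot-x)/h)$ we have $|\nabla\varphi|\le Ch$ and $|\nabla\varphi(y)-\nabla\varphi(y')|\le C(h\wedge|y-y'|)$. By dominated convergence, the terms containing $v_t$ and $H$ do not contribute to the limit \eqref{eq_A}. Hence $A_t(x)=\alpha X_t(\{x\})\,\mathrm{Id}$ for all $x$, for almost every $(t,\omega)$. By Theorem~\ref{T_DK}\ref{DK2}, the probability measure $X_t$ then consists of atoms of mass $1/\alpha$, so $\alpha$ is a positive integer. The empirical measures of $\alpha$ points form a closed subset of $M_1(\R^d)$. Since $X$ is continuous, it stays in this set at all times.
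\end{proof}

\end{document}
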